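# The Branson–Gover operators from one triangular quadratic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Branson and Gover [BG, Theorems 2.1, 2.4, 2.8], for all weights and signatures, including the operators of order $n$. The residue of a first-order energy on the Poincaré metric is a triangular quadratic form in finitely many Taylor coefficients. Eliminating all but the first coefficient gives the invariant operators. For unweighted forms the elimination is a chain map, and this gives the $Q$-operators and the factorisation $L=\delta Qd$.

## 1. The theorem, earlier proofs, and what is new

Let $(M,[g])$ be a conformal manifold of dimension $n\ge3$ and any signature. It need not be compact or orientable. Hats refer to the metric $\hat g=e^{2\Upsilon}g$.

Let $\mathcal E^k[w]$ be the space of $k$-forms rescaling by $\hat u=e^{w\Upsilon}u$, and put $\mathcal E_k[w]=\mathcal E^k[w+2k-n]$. We omit $[0]$. The pairing
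$$\langle u,v\rangle=\int_M g(u,v)\,dv_g$$
between $\mathcal E_k[-w]$ and $\mathcal E^k[w]$ is conformally invariant. Hence so is the adjoint $\delta:\mathcal E_{k+1}\to\mathcal E_k$ of $d$. Write $\iota(\xi)$ for the adjoint of $\xi\wedge$. Test forms are always compactly supported over $M$.

An operator is *natural* if it is a universal polynomial in $g$, $g^{-1}$, $\nabla$ and the curvature.

**Theorem (Branson–Gover).**

**(A)** *Let $0\le k\le n$ and $\ell\ge0$ be integers, with $\ell\le n/2$ if $n$ is even. Put*
$$w=\ell+k-\tfrac n2,\qquad \bar w=2\ell-w=\ell-k+\tfrac n2 .$$
*There is a natural, formally self-adjoint, conformally invariant operator $L_k^\ell:\mathcal E^k[w]\to\mathcal E_k[-w]$ of order $2\ell$. We have $L^0_k=w\cdot\mathrm{id}$. For $\ell\geq1$ the principal part is a nonzero multiple of*
$$\bar w(\delta d)^\ell-w(d\delta)^\ell .$$
*In Riemannian signature, for $0<k<n$, the operator is elliptic if and only if $k\ne n/2\pm\ell$, and its symbol is definite if and only if $k\notin[n/2-\ell,n/2+\ell]$. For $k=0,n$ the symbol is always definite.*

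**(B)** *Let $n$ be even, $0\le k\le n/2$, and $L_k=L_k^{n/2-k}$. There are natural, formally self-adjoint operators $Q_k:\mathcal E^k\to\mathcal E_k$ such that*
$$L_{k-1}=(n-2k+4)\,\delta Q_kd\quad(k\ge1),\qquad \hat Q_ku=Q_ku+L_k(\Upsilon u)\quad(du=0),$$
*and $Q_01$ is Branson's $Q$-curvature. The map $Q_k:\ker d\to\mathcal E_k/\operatorname{im}\delta$ is conformally invariant. For $k<n/2$,*
$$\mathcal E^0\xrightarrow{d}\cdots\xrightarrow{d}\mathcal E^k\xrightarrow{L_k}\mathcal E_k\xrightarrow{\delta}\cdots\xrightarrow{\delta}\mathcal E_0$$
*is a complex, and it is elliptic in Riemannian signature.*

**(C)** *In the setting of (B), let $\mathbb G_k$ be the bundle whose sections are pairs $(\mu,\rho)\in\mathcal E_k\oplus\mathcal E_{k-1}$ transforming by $(\hat\mu,\hat\rho)=(\mu,\rho-\iota(d\Upsilon)\mu)$. Put $G_k=\delta Q_k$. Then $\mathbb L_k=(L_k,G_k)$ is a conformally invariant operator with values in $\mathbb G_k$. The maps*
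$$G_k:\ker L_k\to\mathcal E_{k-1},\qquad Q_k:\ker L_k\to\mathcal E_k/\ker\delta$$
*are conformally invariant, and $(n-2k+4)G_kd=L_{k-1}$. For $k<n/2$, the operator $\mathbb L_k$ is quasi-Laplacian: for suitable constants $s,t$,*
$$s\,\delta d\,L_k+t\,d\,G_k=(d\delta+\delta d)^{n/2-k+1}+\text{lower order terms}.$$
*In particular it is graded injectively elliptic in Riemannian signature.*

The bundle $\mathbb G_k$ is that of [BG], written in the components $\mathbb Z\cdot\mu+\mathbb X\cdot\rho$. I have made two necessary endpoint conventions of [BG] explicit. The "only if" statements in (A) cannot include $k=0,n$, where the principal part is a power of the Laplacian. The elliptic complex cannot include $k=n/2$, where $L_k=0$.

### Earlier proofs

- Branson and Gover use the ambient metric, an $\mathfrak{sl}(2|1)$ operator calculus and form tractors. They obtain the symbol from the classification and spectra of invariant operators on the sphere. Order $n$ needs a second tractor construction.
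- Aubry and Guillarmou [AG] give the simplest approach I know for $w=0$. They obtain $L_k$, $G_k$, and $Q_k$ on closed forms, from asymptotic expansions for the Hodge Laplacian of a Poincaré metric. This involves coupled tangential and normal equations, with different indicial roots and logarithmic terms.
- Gover, Latini and Waldron [GLW] treat general weights through the Proca equation, using an extensive tractor calculus in the bulk.

This account is from memory, as I could not search the literature.

### What is new

The theorem is not new. To my knowledge, the following three steps of the proof are.

1. One triangular system, (4), gives existence, naturality and the symbol. Self-adjointness and invariance follow directly from the definition.
2. For $w=0$ the solution is a chain map $E$. It gives a symmetric formula, (9), for $Q_k$ on *all* forms. The factorisation then takes one line, and the transformation law in (C) follows from (B) by taking an adjoint.
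3. One explicit curvature term, (3), extends the same argument to order $n$.

No tractors, representation theory, logarithmic solutions or bulk Laplacian on forms are needed. The construction imports only the Fefferman–Graham metric, which the earlier proofs also use.

Several ideas are borrowed. Graham and Zworski [GZ] used the logarithmic coefficient of an energy to prove self-adjointness for scalars. Lemma 1 is Graham's argument [G]. The energy below is that of the Proca equation used in [GLW]. The use of $d\log r$ to produce $Q$ follows [FG1] and [AG]. For $k=0$, formula (9) recovers the holographic formula of Graham and Juhl [GJ].

## 2. The Poincaré metric and the residue pairing

A natural expression has *total order* $j$ if each of its terms has count $j$, where each $\nabla$ counts one and each curvature factor counts two. An operator of total order $j$ has order at most $j$. Its part of order $j$ contains no curvature, so it can be computed for flat $g$.

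We work near $M=M\times\{0\}$ in $M\times\mathbb R$, with second coordinate $r$. Let $h_r$ be a smooth family of metrics on $M$, even in $r$, with $h_0=g$. Put
$$\bar g=dr^2+h_r,\qquad g_+=r^{-2}\bar g,\qquad S=\operatorname{Ric}(g_+)+ng_+ .$$
For $n$ odd, call $h_r$ *admissible* if $S$ vanishes to infinite order on $M$. For $n$ even, call it admissible if $S=O(r^{n-2})$ and the pullback of $r^{2-n}S$ to $M$ is trace-free. We use two standard facts [FG2, Chapters 3–4; see also G, §2].

**(F1)** Admissible families exist. For $n$ odd their Taylor series is unique. For $n$ even, admissibility fixes exactly the coefficients of $r^j$ with $j<n$ and the $g$-trace of the coefficient of $r^n$. The quantities fixed at order $r^j$ are natural of total order $j$. For flat $g$, the family $h_r=g$ is admissible.

**(F2)** Given an admissible $h_r$ and $\hat g=e^{2\Upsilon}g$, there is a change of coordinates, fixing $M$ pointwise and commuting with $r\mapsto-r$, in which
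$$g_+=\hat r^{-2}(d\hat r^2+\hat h_{\hat r}),$$
with $\hat h$ admissible for $\hat g$. Here $\hat r=e^\omega r$, where $\omega$ is smooth and even and $\omega|_M=\Upsilon$.

Write $[r^j]$ for the coefficient of $r^j$. Let $\mu=f\,dr\,dv_g$ be a density on $r>0$, compactly supported over $M$, with $r^Nf$ smooth up to $r=0$ for some integer $N$. Define
$$\operatorname{Res}\mu=\int_M[r^{-1}]f\;dv_g .$$

**Lemma 1.** *The coordinate change in (F2) does not alter $\operatorname{Res}\mu$.*

*Proof.* Cut $\mu$ off away from $M$. Then $\operatorname{Res}\mu$ is the coefficient of $\log(1/\varepsilon)$ in $\int_{r>\varepsilon}\mu$. The region $\hat r>\varepsilon$ has the form $r>\varepsilon b(x,\varepsilon)$, with $b$ smooth and positive. So the integrals over the two regions differ by
$$\int_M\int_1^{b(x,\varepsilon)}\varepsilon f(x,\varepsilon t)\,dt\,dv_g .$$
This is $\varepsilon^{1-N}$ times a smooth function of $\varepsilon$, and so has no logarithmic term. ∎

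For forms of equal degree on $r>0$, define the *residue pairing*
$$(A,A')=\operatorname{Res}\big(g_+(A,A')\,dv_{g_+}\big).$$
For $p$-forms, the density here is $r^{2p-n-1}\,\bar g(A,A')\,dr\,dv_{h_r}$.

Let $\Omega^k$ be the space of smooth $k$-forms near $M$ that are invariant under $r\mapsto-r$. Write its elements as
$$a=\alpha+dr\wedge\beta,\qquad \alpha\sim a_0+r^2a_2+\cdots,\qquad \beta\sim ra_1+r^3a_3+\cdots,$$
where $\alpha$ and $\beta$ are *tangential*, meaning that they contain no $dr$. The *boundary value* $a_0$ is the pullback of $a$ to $M$, and we call $a$ an *extension* of $a_0$. The spaces $\Omega^k$, boundary values and the residue pairing are all unchanged by (F2).

Write $D$ for the exterior derivative on $M\times\mathbb R$ and $d$ for that on $M$. Put
$$\theta=r\partial_r,\qquad \tau=dr/r,\qquad \langle\,\cdot,\cdot\,\rangle_r=\int_Mh_r(\cdot,\cdot)\,dv_{h_r}.$$

## 3. The quadratic form

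The case $\ell=0$ of (A) is trivial, since then $\mathcal E^k[w]=\mathcal E_k[-w]$. Let $\ell\ge1$.

The local Hodge star $\mathcal E^k[w]\to\mathcal E^{n-k}[\bar w]$ is conformally invariant. Conjugation by it does not depend on the orientation, and preserves naturality and formal self-adjointness. It exchanges $k$ with $n-k$, $w$ with $\bar w$, and $\delta d$ with $d\delta$. We may therefore assume that
$$\bar w\ne0,\qquad\text{and}\qquad k\ne1\ \text{ if }2\ell=n .$$
This retains every case with $w=0$.

For $a,a'\in\Omega^k$, put $A=r^{-w}a$ and $A'=r^{-w}a'$, and define the symmetric form
$$B(a,a')=(DA,DA')+w\bar w\,(A,A'). \tag{1}$$
We have $DA=r^{-w}(d\alpha+\tau\wedge e)$, where $e=(\theta-w)\alpha-r\,d\beta$. Since $2k-n-2w=-2\ell$,
$$B(a,a')=[r^{2\ell}]\Big\{\langle e,e'\rangle_r+\langle r\,d\alpha,r\,d\alpha'\rangle_r+w\bar w\big(\langle\alpha,\alpha'\rangle_r+\langle\beta,\beta'\rangle_r\big)\Big\}. \tag{2}$$

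### A correction at order $n$

When $2\ell=n$ and $2\le k\le n-1$, and only then, we add one term to $B$. Here $w=k\neq0$, so this term plays no part in (B) or (C).

Let $\odot$ be the Kulkarni–Nomizu product,
$$(s\odot t)_{\lambda\mu\nu\rho}=s_{\lambda\nu}t_{\mu\rho}+s_{\mu\rho}t_{\lambda\nu}-s_{\lambda\rho}t_{\mu\nu}-s_{\mu\nu}t_{\lambda\rho},$$
and use the convention that the unit sphere has $\operatorname{Rm}=\frac12g\odot g$. Put $W=\operatorname{Rm}(g_+)+\frac12g_+\odot g_+$. The conformal change formula for curvature, with $\bar\nabla^2r=\frac12\partial_rh_r$, gives
$$r^4W=r^2\operatorname{Rm}(\bar g)+\tfrac12\,\bar g\odot\theta h_r=O(r^2).$$

A symmetric 2-tensor $\kappa$ and a curvature tensor $T$ define symmetric forms on $k$-forms by
$$\kappa(u,v)=\tfrac1{(k-1)!}\kappa^{\lambda\mu}u_{\lambda\cdots}v_\mu{}^{\cdots},\qquad T(u,v)=\tfrac1{4(k-2)!}T^{\lambda\mu\nu\rho}u_{\lambda\mu\cdots}v_{\nu\rho}{}^{\cdots}.$$
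Thus $(g\odot\kappa)(u,v)=(k-1)\kappa(u,v)$. The term added to $B$ is
$$\frac{2k}{k-1}\operatorname{Res}\big(W(A,A')\,dv_{g_+}\big)=\frac{2k}{k-1}\,[r^n]\int_M(r^4W)(a,a')\,dv_{h_r}. \tag{3}$$
Indices are raised with $g_+$ on the left and with $\bar g$ on the right. The term vanishes when $h_r=g$ is flat.

**Lemma 2.** *$B$ does not depend on the choice of admissible $h_r$.*

*Proof.* Formula (2) involves $h_r$ only through order $r^{2\ell}$. By (F1), we need only consider $2\ell=n$, so that $w=k$, and a change of $h_r$ by $r^n\kappa+O(r^{n+2})$ with $\kappa$ trace-free.

The volume density is unchanged through order $r^n$. If $k=0$, it follows that (2) is unchanged. If $k\ge2$, then (2) changes by
$$-(w^2+w\bar w)\int_M\kappa(a_0,a_0')\,dv_g=-nk\int_M\kappa(a_0,a_0')\,dv_g .$$

The tensor $r^4W$ changes by $O(r^n)$. Only the tangential part of this change affects (3), because $a$ and $a'$ are tangential at $r=0$. By the Gauss equation, the tangential part of $\operatorname{Rm}(\bar g)$ contains no second $r$-derivative of $h_r$. Hence the tangential part of $r^4W$ changes by $\frac n2r^n\,g\odot\kappa+O(r^{n+1})$. So (3) changes by $+nk\int_M\kappa(a_0,a_0')\,dv_g$, and the two changes cancel. ∎

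### Triangularity

By Lemma 2 we may compute $B$ with the free Taylor coefficients of $h_r$ set to zero, so that all its coefficients are natural. Expand $B$ and integrate by parts on $M$. Every $d$ in (2) comes with one factor of $r$. Therefore
$$B(a,a')=\sum_{j=0}^{2\ell}\langle R_j(a),a'_{2\ell-j}\rangle,\qquad R_j(a)=b_ja_j+\sum_{i<j}B_{ji}a_i, \tag{4}$$
where $B_{ji}$ is natural of total order $j-i$. The diagonal entries are the constants
$$b_j=\begin{cases}(j-w)(2\ell-j-w)+w\bar w=j(2\ell-j),&j\text{ even},\\ w\bar w,&j\text{ odd}.\end{cases}$$
The term (3) does not contribute to $b_j$, because $r^4W=O(r^2)$.

## 4. Critical extensions

Call $a\in\Omega^k$ *critical* if $B(a,a')=0$ for all test forms $a'$ with $a_0'=0$. Since $R_0=0$, this is the local condition
$$R_1(a)=\dots=R_{2\ell-1}(a)=0 .$$

**The case $w\ne0$.** All of $b_1,\dots,b_{2\ell-1}$ are nonzero. Starting from $a_0=u$, we solve successively for $a_1,\dots,a_{2\ell-1}$. So every $u$ has a critical extension, in which $a_j$ is a natural operator of total order $j$ applied to $u$.

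**The case $w=0$.** Now $n$ is even and $B(a,a')=(Da,Da')$. We regard forms on $M$ as $r$-independent tangential forms. Define
$$Z^p=\{F\in\Omega^p: DF=0,\ F_0=0\},\qquad T^p=\{\alpha\in\Omega^p:\alpha\text{ tangential},\ \alpha_0=0\}.$$
Then $Z^0=0$ and
$$Z^p=DT^{p-1}. \tag{5}$$
Indeed, for $F\in Z^p$ put $\alpha=\int_0^r\iota_{\partial_r}F\,dr\in T^{p-1}$. The form $F-D\alpha$ is closed and tangential, so it is independent of $r$. It therefore equals its boundary value, which is zero. The reverse inclusion is clear.

Call $F\in\Omega^p$ *harmonic* if $DF=0$ and $(F,z)=0$ for all test forms $z\in Z^p$. This notion is unchanged by (F2). By (5), $a$ is critical if and only if $Da$ is harmonic.

**Lemma 3.** *Let $1\le p\le n/2$.*

1. *There is a linear map $K:\mathcal E^p\to T^{p-1}$ such that $f+DKf$ is orthogonal to $Z^p$ for every $f$. The coefficient of $r^j$ in $K$ is a natural operator of total order $j-1$, independent of the admissible $h_r$.*
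2. *A harmonic $p$-form with boundary value zero equals $D(r^{n-2p+2}\phi)$ for some tangential $\phi\in\Omega^{p-1}$.*

*Proof.* Use $B$ in degree $p-1$, with $2\ell=n-2p+2$. For $a,a'\in T^{p-1}$,
$$(f+Da,Da')=[r^{2\ell-2}]\langle f,da'\rangle_r+B(a,a').$$
Only the coefficients $a'_2,a'_4,\dots,a'_{2\ell-2}$ of $a'$ occur on the right. By (4) and (5), orthogonality to $Z^p$ is therefore a system
$$j(2\ell-j)\,a_j+\sum_{i<j}B_{ji}a_i=C_jf,\qquad j=2,4,\dots,2\ell-2 .$$
Here $C_j$ is natural of total order $j-1$, and involves $h_r$ only below order $r^n$. The system determines $a_2,\dots,a_{2\ell-2}$ uniquely.

For (1), put $Kf=\sum r^ja_j$. For (2), write the form as $Da$ using (5), and take $f=0$. Uniqueness gives $a=O(r^{2\ell})$. ∎

Put $K=0$ in all other degrees, and define
$$Eu=u+DKu+K\,du .$$
Then $Eu$ extends $u$, its $r^j$ coefficient is natural of total order $j$, and
$$DEu=E\,du. \tag{6}$$
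If $u$ is closed and of degree at most $n/2$, then $Eu=u+DKu$ is harmonic. Hence, by (6), $Eu$ is critical for *every* $u$ of degree less than $n/2$.

## 5. Proof of (A)

**Definition and self-adjointness.** Put
$$c_\ell=\prod_{j=2,4,\dots,2\ell-2}\frac{-1}{j(2\ell-j)}=\frac{(-1)^{\ell-1}}{4^{\ell-1}\,((\ell-1)!)^2}.$$
Define $L=L_k^\ell$ by $c_\ell Lu=R_{2\ell}(a)$, where $a$ is the critical extension of $u$ constructed in §4. This operator is natural of total order $2\ell$.

By (4), $B(a,a')=c_\ell\langle Lu,a_0'\rangle$ for every $a'$. Taking for $a'$ the constructed extension of $v$, and using the symmetry of $B$, shows that $L$ is formally self-adjoint.

If one argument of $B$ is critical, the other may be replaced by the constructed extension of its boundary value. Consequently
$$B(a,a')=c_\ell\langle La_0,a_0'\rangle\qquad\text{whenever $a$ or $a'$ is critical.} \tag{7}$$

**Invariance.** By Lemma 2, we may compute $\hat B$ with the family $\hat h$ from (F2). The map $a\mapsto\hat a=e^{w\omega}a$ is a bijection of $\Omega^k$. It multiplies boundary values by $e^{w\Upsilon}$ and satisfies $\hat r^{-w}\hat a=r^{-w}a$.

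Lemma 1, applied to (1) and (3), gives $\hat B(\hat a,\hat a')=B(a,a')$. So the map preserves criticality, and (7) gives $\langle\hat L\hat u,\hat v\rangle_{\hat g}=\langle Lu,v\rangle_g$. This is conformal invariance.

**Principal part.** Take $h_r=g$ flat, and set $a_j=0$ for $j<0$. For even $j$, put $e_j=(j-w)a_j-da_{j-1}$. Reading off (2), for even $j$,
$$R_j=(\bar w-j)e_j+w\bar w\,a_j+\delta d\,a_{j-2},\qquad R_{j+1}=w\bar w\,a_{j+1}-\delta e_j .$$
In particular, for a critical extension $a$ of $u$,
$$c_\ell Lu=R_{2\ell}=\delta d\,a_{2\ell-2}+w\,da_{2\ell-1}.$$

Let $j<2\ell$ be even. The equation $dR_j=0$ reads $j(2\ell-j)\,da_j=-d\delta\,da_{j-2}$. Hence
$$da_{2\ell-2}=c_\ell(d\delta)^{\ell-1}du .$$

If $w\neq0$ we also need $a_{2\ell-1}$. The equation $\delta R_j+(\bar w-j)R_{j+1}=0$, divided by $w\bar w$, reads $\delta a_j=(j-\bar w)a_{j+1}$. In particular $a_1=-\delta u/\bar w$. Substituting for $\delta a_j$ in $R_{j+1}=0$ gives $j(2\ell-j)a_{j+1}=-\delta d\,a_{j-1}$. Hence $a_{2\ell-1}=c_\ell(\delta d)^{\ell-1}a_1$.

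It follows that, for any $g$, and whether or not $w=0$,
$$L_k^\ell=(\delta d)^\ell-\frac w{\bar w}(d\delta)^\ell+\text{lower order terms}. \tag{8}$$

At a non-null covector $\xi$, the symbols of $\delta d$ and $d\delta$ are $|\xi|^2$ times the complementary projections onto $\ker\iota(\xi)$ and $\operatorname{im}(\xi\wedge)$.

For $0<k<n$ both projections are nonzero. The order is then exactly $2\ell$. In Riemannian signature, the symbol is invertible exactly when $w\bar w\ne0$, and definite exactly when $w\bar w<0$. Since $w\bar w=\ell^2-(k-n/2)^2$, these are the stated conditions.

For $k=0$, and dually for $k=n$, the symbol is a nonzero multiple of $|\xi|^{2\ell}$. This proves (A). ∎

## 6. Proof of (B)

Put $Q_{n/2}=\mathrm{id}$. It satisfies the required transformation law, because $\mathcal E^{n/2}=\mathcal E_{n/2}$ and $L_{n/2}=0$. For $k<n/2$, put $\ell=n/2-k$ and define
$$\boxed{\,c_\ell\langle Q_ku,v\rangle=(\tau\wedge Eu,\,DEv)+(DEu,\,\tau\wedge Ev)-2\ell\,(Eu,Ev).\,} \tag{9}$$
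For $a,a'\in\Omega^k$, the pairings involved are
$$\begin{aligned}(\tau\wedge a',Da)&=[r^{2\ell}]\,\langle\alpha',\theta\alpha-r\,d\beta\rangle_r,\\ (a',a)&=[r^{2\ell}]\,\big(\langle\alpha',\alpha\rangle_r+\langle\beta',\beta\rangle_r\big).\end{aligned} \tag{10}$$
These do not depend on the admissible $h_r$. Its $r^n$ coefficient enters only when $k=0$, and then only through $dv_{h_r}$, hence through its trace.

Integration by parts on $M$ now shows that (9) defines a natural operator of total order $2\ell$. It is formally self-adjoint because (9) is symmetric.

**Factorisation.** By (6), $DE\,du=0$. So for $1\le k<n/2$,
$$c_\ell\langle Q_kdu,dv\rangle=-2\ell\,(DEu,DEv)=-2\ell\,c_{\ell+1}\langle L_{k-1}u,v\rangle .$$
Since $c_{\ell+1}=-c_\ell/(4\ell^2)$, this says that $L_{k-1}=(n-2k)\,\delta Q_kd$.

In degree $n/2$, the residue pairing is just the pairing of boundary values. Thus $\langle L_{n/2-1}u,v\rangle=\langle du,dv\rangle$, that is, $L_{n/2-1}=\delta Q_{n/2}d$. We adjust the constants below.

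**Transformation law.** Let $k<n/2$. For harmonic $F\in\Omega^k$ and critical $a\in\Omega^k$, put
$$q(F,a)=(\tau\wedge F,Da)-2\ell\,(F,a).$$

**Lemma 4.** *We have $q(F,a)=c_\ell\langle Q_kF_0,a_0\rangle$.*

*Proof.* The form $F_0$ is closed, and for $F=EF_0$, $a=Ea_0$ the claim is (9). So it suffices to show that $q$ vanishes when either boundary value does.

If $F_0=0$, then $F=O(r^{2\ell+1})$ by Lemma 3(2), or $F=0$ when $k=0$. So $q(F,a)=0$ by (10).

If $a_0=0$, then Lemma 3(2) gives $Da=D(r^{2\ell}\phi)$ with $\phi$ tangential. Thus $a=z+r^{2\ell}\phi$ with $z\in Z^k$. Since $F$ is harmonic, $q(F,z)=-2\ell(F,z)=0$. Also $q(F,r^{2\ell}\phi)=0$ by (10), because $(\theta-2\ell)(r^{2\ell}\phi)=O(r^{2\ell+2})$. ∎

Let $u$ be closed and let $v$ be a test form. Put $F=Eu$ and $a=Ev$. Harmonicity and criticality are unchanged by (F2), so Lemma 4 applies to these same forms in both scales. Only $\tau$ changes, and $\hat\tau=\tau+D\omega$. Therefore, by (7),
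$$c_\ell\langle(\hat Q_k-Q_k)u,v\rangle=(D\omega\wedge F,Da)=B(\omega F,a)=c_\ell\langle L_k(\Upsilon u),v\rangle .$$
This is the required law.

**Constants.** Multiply both $L_k$ and $Q_k$ by $\lambda_k$, where
$$\lambda_0=1,\qquad \lambda_k=\lambda_{k-1}\,\frac{\max(n-2k,1)}{n-2k+4}.$$
This preserves the transformation law and gives $L_{k-1}=(n-2k+4)\,\delta Q_kd$.

**The complex.** The factorisation, together with $L_{n/2}=0$, gives $L_kd=0$ and $\operatorname{im}L_k\subset\operatorname{im}\delta$. So the sequence in (B) is a complex, and $Q_k:\ker d\to\mathcal E_k/\operatorname{im}\delta$ is invariant.

In Riemannian signature and for $k<n/2$, formula (8) shows that the symbol of $L_k$ has kernel $\operatorname{im}(\xi\wedge)$ and image $\ker\iota(\xi)$. The symbol sequence is therefore exact at the two middle terms. Elsewhere it is the de Rham symbol sequence or its adjoint.

**Identification of $Q_01$.** Let $P_{2\ell}=(\delta d)^\ell+\cdots$ be the scalar GJMS operator. We recall its standard description [GZ, §4; FG1]. Take $k=0$, and choose an extension $a$ of $u$ with
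$$r^{w}(\Delta_{g_+}+w\bar w)(r^{-w}a)=O(r^{2\ell}),\qquad \Delta_{g_+}=-\operatorname{div}\operatorname{grad}.$$
Then the $r^{2\ell}$ coefficient of the left side is a nonzero constant multiple of $P_{2\ell}u$. Branson's curvature [B] is defined by writing $P_{2\ell}1=(n/2-\ell)\,\mathcal Q_{2\ell}$ for $n>2\ell$, and evaluating the universal formula for $\mathcal Q_{2\ell}$, which is rational in $n$, at $n=2\ell$.

A divergence has zero residue. Integrating by parts in (1) therefore gives
$$B(a,a')=[r^{2\ell}]\big\langle r^{w}(\Delta_{g_+}+w\bar w)(r^{-w}a),\,a'\big\rangle_r .$$
Together with (7) and (8), this shows that $L_0^\ell=P_{2\ell}$. If $a$ is the critical extension of $v$, then (7) and (2) give
$$c_\ell\langle P_{2\ell}1,v\rangle=B(1,a)=-w\,[r^{2\ell}]\langle1,(\theta-2\ell)a\rangle_r .$$
Since $-w=n/2-\ell$,
$$c_\ell\langle\mathcal Q_{2\ell},v\rangle=[r^{2\ell}]\langle1,(\theta-2\ell)a\rangle_r .$$

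For $k=0$ there are no odd coefficients, so the recursion (4) divides only by the numbers $j(2\ell-j)$. The right side is thus polynomial in $w$, in the coefficients of $h_r$ below order $r^{2\ell}$ and their derivatives, and in the trace of the $r^{2\ell}$ coefficient. The universal formulas for these are rational in $n$ and regular at $n=2\ell$ [FG2, Chapter 3].

At $n=2\ell$, the right side equals $q(1,a)=c_\ell\langle Q_01,v\rangle$, by (10) and Lemma 4. Hence $Q_01$ is Branson's $Q$-curvature. This proves (B). ∎

## 7. Proof of (C)

For $k=0$ we have $G_0=0$, and everything follows from (A). Let $k\ge1$.

Apply the transformation law to $u=d\phi$. Since $L_kd=0$,
$$(\hat Q_k-Q_k)\,d\phi=L_k(\Upsilon\,d\phi)=-L_k(d\Upsilon\wedge\phi).$$
The operators $Q_k$, $\hat Q_k$ and $L_k$ are formally self-adjoint on all forms. Taking adjoints gives
$$\hat G_k=G_k-\iota(d\Upsilon)L_k .$$
This says exactly that $\mathbb L_k$ is conformally invariant. It also shows that $G_k=\delta Q_k$ is invariant on $\ker L_k$, and hence that $Q_k$ is invariant there modulo $\ker\delta$. The identity $(n-2k+4)G_kd=L_{k-1}$ is the factorisation in (B).

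Finally, let $\ell=n/2-k\ge1$. For flat $g$, the operator $Q_k$ is built from $d$, $\delta$ and constants alone. It has total order $2\ell$ and preserves degree, so it equals $x(d\delta)^\ell+y(\delta d)^\ell$ for some constants $x,y$. For general $g$, it follows that $G_k$ has principal part $x\,\delta(d\delta)^\ell$.

We have $x\ne0$, because $G_kd$ is a nonzero multiple of $L_{k-1}$, which has order $2\ell+2$. Therefore, modulo lower order terms,
$$\lambda_k^{-1}\,\delta d\,L_k+x^{-1}\,d\,G_k=(\delta d)^{\ell+1}+(d\delta)^{\ell+1}=(d\delta+\delta d)^{\ell+1}.$$
This proves (C) and completes the proof of the theorem. ∎

## 8. An example

Let $\mathsf P$ be the Schouten tensor, $\mathsf J$ its trace, and $\mathsf P\sharp$ its action on forms as a derivation. Then $h_r=g-r^2\mathsf P+\cdots$.

For $k=n/2-1$, Lemma 3 gives $Ku=-\frac14r^2\delta u$ and $K\,du=0$. Formula (9), before the rescaling by $\lambda_k$, becomes
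$$Q_{n/2-1}=\tfrac12d\delta+\mathsf J-2\,\mathsf P\sharp .$$
This agrees with [BG, §5]. In dimension four, $L_0=2\,\delta Q_1d$ is the Paneitz operator.
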